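\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Speeds and typical structure of hereditary graph families below the Bell threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mc{F}$ be a hereditary graph family with coloring number $l\ge2$, and consider the number of graphs in $\mc{F}$ on $n$ labeled vertices divided by the number of $l$-colorable graphs. Norin and Yuditsky proved that if this ratio is subexponential then it is polynomial. We find all of its further jumps up to the Bell number $B_{\lfloor n/l\rfloor}$. The ratio is either asymptotic to $\kappa n^a\gamma^n$, with $\kappa$ depending only on $n \bmod l$, or equal to $n^{(1-1/k)n/l}2^{O(n)}$ for an integer $k\ge 2$, or at least $B_{\lfloor n/l\rfloor}2^{-O(n)}$. We determine the possible bases $\gamma$ and show that they form a discrete set. In the first two cases we describe almost all graphs in $\mc{F}$ by finitely many templates which certify membership in $\mc{F}$. No apex-freeness, smoothness or finite generation is assumed. An example shows that such certificates can fail to exist when the ratio is $n^{n/l}2^{O(n)}$.
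\end{abstract}

\section{Introduction}

A family of graphs $\mc{F}$ is \emph{hereditary} if it contains every graph isomorphic to an induced subgraph of one of its members. We write $\mc{F}^n$ for the set of members with vertex set $[n]=\{1,\ldots,n\}$. The sequence $|\mc{F}^n|$ is the \emph{speed} of $\mc{F}$, and we put $h(\mc{F},n)=\log|\mc{F}^n|$, where $\log$ has base $2$.

Let $\mc{H}(s,t)$ consist of the graphs which can be partitioned into $s$ stable sets and $t$ cliques, and let $\mc{H}(l)=\mc{H}(l,0)$. The \emph{coloring number} $\chi_c(\mc{F})$ is the largest $l$ such that $\mc{F}$ contains one of the families $\mc{H}(s,l-s)$. Alekseev~\cite{Ale92} and Bollob\'as and Thomason~\cite{BT97} proved that $h(\mc{F},n)=(1-1/l+o(1))n^2/2$ when $\chi_c(\mc{F})=l$. Hereditary families thus fall into layers indexed by $l$. The position of $\mc{F}$ inside its layer is measured by its \emph{excess}
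$$\Delta(\mc{F},n)=h(\mc{F},n)-h(\mc{H}(l),n),\qquad l=\chi_c(\mc{F}).$$

In the first layer the excess is just $h(\mc{F},n)$. Its possible values were studied by Scheinerman and Zito~\cite{SZ94}, and then by Balogh, Bollob\'as and Weinreich, who proved the following. Here $B_n$ is the number of partitions of $[n]$, so that $\log B_n=n(\log n-\log\log n)+O(n)$.

\begin{thm}[\cite{BBW00,BBW05}]\label{t:BBW}
If $\mc{F}$ is hereditary and $\chi_c(\mc{F})=1$, then one of the following holds for all large $n$.
\begin{description}
\item[(i)] $|\mc{F}^n|=\sum_{i=1}^k p_i(n)i^n$ for some fixed polynomials $p_1,\ldots,p_k$.
\item[(ii)] $h(\mc{F},n)=(1-1/k+o(1))n\log n$ for some integer $k\ge2$.
\item[(iii)] $|\mc{F}^n|\ge B_n$.
\end{description}
\end{thm}

In case (iii) the speed can oscillate between functions which are far apart~\cite{BBW01}, so the Bell numbers are the natural limit of a classification of this kind.

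Much less is known about the higher layers. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM11} showed that the excess is always $O(n^{2-\eps})$ for some $\eps>0$. Extending work of Balogh and Butterfield~\cite{BB11}, Norin and Yuditsky found the first jump.

\begin{thm}[\cite{NY1}]\label{t:NY}
If $\mc{F}$ is hereditary and $\Delta(\mc{F},n)=o(n)$, then $\Delta(\mc{F},n)=a\log n+O(1)$ for an integer $a\ge0$.
\end{thm}

To our knowledge no further jump was known for $l\ge2$. Our first main result is the full counterpart of Theorem~\ref{t:BBW} in every layer.

\begin{thm}\label{t:speed}
Let $\mc{F}$ be a hereditary family with $l=\chi_c(\mc{F})\ge2$. Then exactly one of the following holds.
\begin{description}
\item[(i)] There are a real $\gamma\ge1$, an integer $a\ge0$ and reals $\kappa_0,\ldots,\kappa_{l-1}$ such that
$$\Delta(\mc{F},n)=n\log\gamma+a\log n+\kappa_{n\bmod l}+o(1).$$
\item[(ii)] There is an integer $k\ge2$ such that
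$$\Delta(\mc{F},n)=\Bigl(1-\frac1k\Bigr)\frac nl\log n+O(n).$$
\item[(iii)] $\displaystyle\Delta(\mc{F},n)\ge\frac nl(\log n-\log\log n)-O(n)$.
\end{description}
For each $l$, every $k\ge2$ occurs in (ii), and the bound in (iii) is attained.
\end{thm}

Theorem~\ref{t:BBW} suggests that $\gamma^l$ should be an integer in (i). This is false. For example, consider the graphs which become bipartite after deleting either at most one vertex, or two non-adjacent vertices with no common neighbor. This family has $l=2$ and $\gamma=3/2$.

The possible bases are governed by a problem on traces of set systems. Let $\mc{N}_1,\ldots,\mc{N}_l$ be non-empty families of subsets of a finite set $Z$. For $Y\subseteq Z$ let $\tr(\mc{N}_i,Y)=|\{A\cap Y:A\in\mc{N}_i\}|$, and let
\begin{equation}\label{e:w}
w(Y)=2^{-(l-1)|Y|}\prod_{i=1}^l\tr(\mc{N}_i,Y).
\end{equation}
Let $\Gamma_l$ be the set of the numbers $\max_{Y\subseteq Z}w(Y)^{1/l}$, over all choices of $Z,\mc{N}_1,\ldots,\mc{N}_l$.

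\begin{thm}\label{t:bases}
For $l\ge2$, the set of bases $\gamma$ which occur in Theorem~\ref{t:speed}(i) is $\Gamma_l$. Every bounded interval contains only finitely many elements of $\Gamma_l$. The two smallest elements are $1$ and $2^{1/l}$, and for $l=2$ the third is $3/2$.
\end{thm}

We derive these results from an exact description of typical graphs, Theorem~\ref{t:structure}. It applies, in particular, whenever $\Delta(\mc{F},n)\le(1/l-\eps)n\log n$ for some $\eps>0$ and infinitely many $n$. It gives a finite list of templates such that every graph fitting one of them is in $\mc{F}$, and almost every graph in $\mc{F}$ fits one of them. The corresponding result of~\cite{NY1} covers excess $o(n)$. Its proof relies on the families being apex-free, and this already fails for excess of order $n$. Theorem~\ref{t:sharp} shows that the constant $1/l$ cannot be increased, at least for $l=2$.

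Section~\ref{s:prelim} collects terminology and known tools, and states the structural results. In Section~\ref{s:reduction} we reduce the exceptional set of~\cite{ABBM11} to a bounded one, up to an error term which is later absorbed by induction. Theorem~\ref{t:structure} is proved in Section~\ref{s:structure}, and the remaining results in Section~\ref{s:applications}.

\section{Structure theorems}\label{s:prelim}

\subsection{Terminology and notation}

Copies and embeddings of graphs are always induced, and $\Forb(\mc{K})$ is the family of graphs with no copy of a graph in $\mc{K}$. A vertex set is \emph{homogeneous} if it is a clique or a stable set; which of the two it is will be called its \emph{kind}. By Ramsey's theorem any $4^h$ vertices include a homogeneous $h$-set.

Let $\mc{P}(\mc{T}_1,\ldots,\mc{T}_l)$ be the family of graphs $G$ with a vertex partition $(X_1,\ldots,X_l)$ such that $G[X_i]\in\mc{T}_i$ for all $i$. We write $\mc{P}(\mc{T},l)$ if every $\mc{T}_i$ equals $\mc{T}$. A property holds for \emph{almost all} graphs in $\mc{F}$ if the proportion of $\mc{F}^n$ having it tends to $1$. In estimates $n$ is assumed large, and implicit constants may depend on everything that has been fixed independently of $n$.

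From now on $l\ge2$ and $\theta=1-1/l$. Given disjoint sets $X_1,\ldots,X_l$, a \emph{cross pair} is a pair of vertices in different sets. If $|X_i|=n_i$ and $\sum n_i=m$, then the number of cross pairs is
\begin{equation}\label{e:cross}
\sum_{i<j}n_in_j=\frac{\theta m^2}2-\frac12\sum_i\Bigl(n_i-\frac ml\Bigr)^2.
\end{equation}
Consequently $|\mc{F}^n|\ge2^{\theta n^2/2-O(1)}$ if $\chi_c(\mc{F})=l$, and $h(\mc{H}(l),n)=\theta n^2/2+O(n)$.

The following notions are from~\cite{NY1}. Let $\chi_c(\mc{F})=l$ and $0\le s\le l-1$. A graph $K$ belongs to $\red(\mc{F},s)$ if $\mc{F}$ contains every graph that can be partitioned into an induced subgraph of $K$, $s$ stable sets and $l-1-s$ cliques. The union of these $l$ hereditary families is $\red(\mc{F})$. Graphs outside $\red(\mc{F})$ are \emph{dangerous}. Counting the graphs with one fixed balanced partition gives
\begin{equation}\label{e:red}
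\Delta(\mc{F},n)\ge h(\red(\mc{F},s),\lfloor n/l\rfloor)-O(n).
\end{equation}

\subsection{Tools from the literature}

\begin{thm}[{\cite[Theorems 1 and 2]{ABBM11}}]\label{t:ABBM}
Let $\mc{F}$ be hereditary with $\chi_c(\mc{F})=l$. There are $\eps>0$ and a hereditary family $\mc{T}$ with $h(\mc{T},n)=O(n^{2-\eps})$ such that almost every $G\in\mc{F}^n$ has a set $Z$ of at most $n^{1-\eps}$ vertices with $G\setminus Z\in\mc{P}(\mc{T},l)$.
\end{thm}

A graph is \emph{$c$-cellular} if its vertices can be given labels from $[c]$ so that, for some symmetric $f:[c]^2\to\{0,1\}$, complementing all pairs whose labels have $f$-value $1$ leaves a graph with components of order at most $c$. Let $\mc{Q}_c$ be the family of $c$-cellular graphs. A family is \emph{cellular} if it is contained in some $\mc{Q}_c$.

If $G\setminus v\in\mc{Q}_c$, then $G\in\mc{Q}_{2c+1}$: refine the labels by adjacency to $v$, and give $v$ a label of its own. Thus a bounded number of exceptional vertices does not affect cellularity, and the structure theorem behind Theorem~\ref{t:BBW} reads as follows. See~\cite{ACFL16} and~\cite[Appendix]{AB20} for expositions.

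\begin{thm}[\cite{BBW00,BBW05}]\label{t:Bell}
If a hereditary family $\mc{T}$ is not cellular, then $|\mc{T}^n|\ge B_n$ for all large $n$.
\end{thm}

We include the short proof of the following known fact (compare~\cite{AB20}).

\begin{lem}\label{l:finite}
Every cellular hereditary family equals $\Forb(\mc{K})$ for a finite set $\mc{K}$.
\end{lem}

\begin{proof}
If the family is contained in $\mc{Q}_c$, then its minimal non-members form an antichain in $\mc{Q}_{2c+1}$. A graph in $\mc{Q}_{2c+1}$ is specified by one of finitely many functions $f$ and the multiplicities of finitely many labeled components. By Dickson's lemma the antichain is finite.
\end{proof}

A set system $\mc{N}$ \emph{shatters} $Y$ if $\tr(\mc{N},Y)=2^{|Y|}$. We use two standard criteria. By the Sauer--Shelah lemma, a system of more than $\sum_{j<d}\binom xj$ subsets of an $x$-set shatters a $d$-set. The second is due to Haussler, Littlestone and Warmuth.

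\begin{lem}[\cite{HLW94}]\label{l:HLW}
If a finite non-empty set system $\mc{N}$ has at least $d|\mc{N}|$ unordered pairs of members which differ in exactly one element, then $\mc{N}$ shatters a set of size at least $d$.
\end{lem}

\subsection{Templates}

A \emph{frame} $\Phi=(J,f_1,\ldots,f_l)$ consists of a possibly empty graph $J$ and $l$ symmetric $\{0,1\}$-valued functions on pairs of subsets of $V(J)$. Subsets of $V(J)$ are called \emph{colors}.

A \emph{$\Phi$-layout} of a graph $G$ is a tuple $(\psi,X_1,\ldots,X_l)$, where $\psi$ is an embedding of $J$ into $G$, and the \emph{parts} $X_1,\ldots,X_l$ partition the remaining vertices. The image of $\psi$ is the \emph{core}. The \emph{color} of a vertex $v$ outside the core is $\{x\in V(J):\psi(x)v\in E(G)\}$.

Complement in $G[X_i]$ all pairs whose colors have $f_i$-value $1$. The components of the resulting graph are the \emph{cells of index $i$}. The \emph{type} of a cell consists of its index and its isomorphism class as a vertex-colored graph. Note that the frame, $\psi$ and the colored cells determine $G$ except on the cross pairs, and that the cross pairs can be changed freely without affecting these data.

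A \emph{template} $\tau=(\Phi,\mc{B})$ is a frame together with a finite set $\mc{B}$ of types which includes a one-vertex type of every index. A \emph{$\tau$-layout} is a $\Phi$-layout all of whose cells have types in $\mc{B}$. Let $\mc{P}(\tau)$ be the family of graphs with a $\tau$-layout. For a set $\mf{T}$ of templates let $\mc{P}(\mf{T})=\bigcup_{\tau\in\mf{T}}\mc{P}(\tau)$. Templates play the role which constellations play in~\cite{NY1}. We can now state our main structural result.

\begin{thm}\label{t:structure}
Let $\mc{F}$ be a hereditary family with $\chi_c(\mc{F})=l\ge2$, and suppose that $\red(\mc{F})$ is cellular. Then there is a finite set $\mf{T}$ of templates such that $\mc{P}(\mf{T})\subseteq\mc{F}$ and almost every graph in $\mc{F}$ lies in $\mc{P}(\mf{T})$.
\end{thm}

If $\red(\mc{F})$ is not cellular, then neither is some $\red(\mc{F},s)$. By (\ref{e:red}) and Theorem~\ref{t:Bell}, the family $\mc{F}$ then satisfies Theorem~\ref{t:speed}(iii). Thus Theorem~\ref{t:structure} applies to every family which does not satisfy (iii), and also to some which do.

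Say that $G\in\mc{F}$ is \emph{$c$-witnessed} if there are infinite hereditary families $\mc{T}_1,\ldots,\mc{T}_l$ and a set $Z$ of at most $c$ vertices such that
$$G\setminus Z\in\mc{P}(\mc{T}_1,\ldots,\mc{T}_l)\subseteq\mc{F}.$$
Reed and Scott conjectured that almost every graph in $\Forb(H)$ is $0$-witnessed. Norin and Yuditsky~\cite{NY2} disproved this, with examples in which $\red(\mc{F})$ is cellular. Reed~\cite{Reed25} proved that deleting $O(n^{1-\eps})$ vertices always suffices, and asked when this bound can be improved. In our range a constant suffices.

\begin{cor}\label{c:witness}
If $\mc{F}$ is as in Theorem~\ref{t:structure}, then for some $c$ almost every graph in $\mc{F}$ is $c$-witnessed.
\end{cor}

\begin{proof}
Given $\tau\in\mf{T}$, let $\mc{T}_i$ consist of the induced subgraphs of the graphs $G[X_i]$ arising in $\tau$-layouts. Repeating a one-vertex cell shows that $\mc{T}_i$ contains all cliques or all stable sets. Parts taken from different $\tau$-layouts can be attached to a common core and joined by arbitrary cross edges. Hence every graph in $\mc{P}(\mc{T}_1,\ldots,\mc{T}_l)$ is an induced subgraph of a graph in $\mc{P}(\tau)\subseteq\mc{F}$. Take $Z$ to be the core.
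\end{proof}

Even this weaker conclusion can fail when the excess reaches $\frac nl\log n$.

\begin{thm}\label{t:sharp}
There is a hereditary family $\mc{F}$ with $\chi_c(\mc{F})=2$ and $\Delta(\mc{F},n)=\frac n2\log n+O(n)$ such that, for every $c$, almost no graph in $\mc{F}$ is $c$-witnessed.
\end{thm}

\section{Partitions with a bounded exceptional set}\label{s:reduction}

In this section $\mc{F}$ is an arbitrary hereditary family with $\chi_c(\mc{F})=l$. We aim at a conclusion like that of Balogh, Bollob\'as and Simonovits~\cite{BBS09} for monotone families. As in~\cite{NY1}, we bound the number of atypical graphs by removing a few vertices and encoding their neighborhoods. We remove a large constant number of disjoint dangerous subgraphs at once. The resulting saving pays for any auxiliary data of length $O(n)$.

\subsection{Rich partitions}

For each $i\in[l]$ let $\mc{A}_i$ be a collection of pairwise disjoint ordered subsets of $X_i$, all of the same size. A \emph{prescription} states, for all $i<j$ and all positions $p,q$, whether the $p$th vertex of a set from $\mc{A}_i$ is to be adjacent to the $q$th vertex of a set from $\mc{A}_j$. It is \emph{realized} if some $(A_1,\ldots,A_l)\in\mc{A}_1\times\cdots\times\mc{A}_l$ satisfies it.

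\begin{lem}\label{l:random}
Suppose that each $\mc{A}_i$ has at least $t$ members, of size at most $h$. If the cross pairs become edges independently with probability $1/2$, then a given prescription fails to be realized with probability at most $\exp(-2^{-(lh)^2}\lfloor t/l\rfloor^2)$.
\end{lem}

\begin{proof}
Number the members of each $\mc{A}_i$. For $1\le x,y\le\lfloor t/l\rfloor$ consider the tuple which uses member number $x+(i-1)y$ of $\mc{A}_i$ for every $i$. Two such tuples agree in at most one coordinate, so they involve disjoint sets of cross pairs. Each satisfies the prescription with probability at least $2^{-(lh)^2}$.
\end{proof}

A partition $(S_1,\ldots,S_l)$ of an $n$-vertex graph is \emph{$(h,\mu)$-rich} if $\bigl||S_i|-n/l\bigr|\le\mu n$ for all $i$, and every prescription is realized whenever each $\mc{A}_i$ consists of at least $\mu n$ disjoint ordered $h$-subsets of $S_i$. This is a variant of the perfect approximations of~\cite{NY1}.

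\begin{lem}\label{l:rich}
For all $h$ and $\mu>0$, almost every graph in $\mc{F}$ has an $(h,\mu)$-rich partition.
\end{lem}

\begin{proof}
Apply Theorem~\ref{t:ABBM} and add $Z$ to one of the parts. This gives a list of $2^{o(n^2)}$ tuples $(G[S_1],\ldots,G[S_l])$ such that almost every $G\in\mc{F}^n$ is obtained from one of them by adding cross edges.

Fix a tuple. At most $2^{\theta n^2/2-\Omega(n^2)}$ choices of cross edges leave the partition non-rich. If the size condition fails this follows from (\ref{e:cross}). Otherwise it follows from Lemma~\ref{l:random} and a union bound over the $n^{O(n)}$ collections and prescriptions. As $|\mc{F}^n|\ge2^{\theta n^2/2-O(1)}$, the lemma follows.
\end{proof}

\subsection{Approximating neighborhoods}

By the definition of $\chi_c$, every sufficiently large $h$ has the following property.
\begin{description}
\item[(H)] For each $0\le s\le l+1$, some graph outside $\mc{F}$ can be partitioned into $s$ stable sets and $l+1-s$ cliques, all of size $h$.
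\end{description}
The next lemma and its sampling argument are adapted from~\cite{ABBM11}.

\begin{lem}\label{l:clones}
Let $h$ satisfy (H) and let $\delta>0$. There are $b$ and $\mu>0$ such that the following holds for large $n$. If $G\in\mc{F}^n$ has an $(h,\mu)$-rich partition $(S_1,\ldots,S_l)$, then there is a set $U$ of at most $b$ vertices such that every $v\in V(G)$ satisfies
$$|(N(v)\triangle N(u))\cap S_i|\le\delta n$$
for some $u\in U$ and some $i\in[l]$.
\end{lem}

\begin{proof}
Call $u$ and $v$ \emph{distant} if the displayed inequality fails for every $i$. We take $U$ to be a maximal set of pairwise distant vertices, so it suffices to bound the size of such a set.

\medskip\noindent\emph{Claim.} For every $t$ there are $t'$ and $\rho>0$ with the following property. Given a set $U$ of $t'$ pairwise distant vertices and $i\in[l]$, there are a $t$-set $U'\subseteq U$ and at least $\rho n$ disjoint homogeneous sets $W\subseteq S_i\setminus U$ of the same kind, such that for every $Y\subseteq U'$ each $W$ has $h$ vertices whose neighborhood in $U'$ is $Y$.

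\medskip
Let $p=h2^t$, and let $D\supseteq U$ be any set of at most $\delta n/2$ vertices. Choose $x=\lceil4\delta^{-1}\ln t'\rceil$ vertices of $S_i\setminus D$ independently and uniformly. Two given vertices of $U$ have the same neighbors in this sample with probability at most $(1-\delta/2)^x\le (t')^{-2}$. So there is a sample on which the $t'$ neighborhoods are all different.

If $t'$ is large enough, then by the Sauer--Shelah lemma these neighborhoods shatter a subset of the sample of size $4^p$. Hence they shatter a homogeneous $p$-set $W$. Assign the subsets of $[t]$ to the vertices of $W$, using each subset $h$ times. For $j\in[t]$ choose $u_j\in U$ whose neighbors in $W$ are exactly the vertices whose assigned subset contains $j$. Then $U'=\{u_1,\ldots,u_t\}$ and $W$ are related as required.

Starting from $D=U$ and adding each new $W$ to $D$, we obtain at least $\delta n/(4p)$ disjoint sets $W$. A fraction at least $2^{-t'-1}$ of them have the same kind and the same $U'$. This proves the claim.

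Put $t_l=4^h$, and let $t_{i-1}$ be the value of $t'$ for $t=t_i$. Let $b=t_0$, and let $\mu$ be the least of the corresponding values of $\rho$. Suppose that $U_0$ is a set of $b$ pairwise distant vertices. Applying the claim for $i=1,\ldots,l$ in turn gives $U_0\supseteq U_1\supseteq\cdots\supseteq U_l$ and a collection of homogeneous sets in each $S_i$. Let $U^*\subseteq U_l$ be a homogeneous $h$-set.

By (H) there is $H\notin\mc{F}$ partitioned into homogeneous $h$-sets $Y_0,\ldots,Y_l$, where $Y_0$ has the kind of $U^*$ and $Y_i$ has the kind of the collection in $S_i$. Identify $Y_0$ with $U^*$. Each set in the $i$th collection contains an ordered $h$-set joined to $U^*$ as $Y_i$ is joined to $Y_0$. Richness now gives a copy of $H$ in $G$, a contradiction.
\end{proof}

\subsection{Removing dangerous subgraphs}

\begin{lem}\label{l:reduction}
Let $\mc{K}$ be a finite set of dangerous graphs. There is a constant $c$ such that all but at most
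$$o(|\mc{F}^n|)+\sum_{j=1}^c2^{(\theta j-1)n}|\mc{F}^{n-j}|$$
graphs $G\in\mc{F}^n$ have a set $Z$ of at most $c$ vertices with $G\setminus Z\in\mc{P}(\Forb(\mc{K}),l)$.
\end{lem}

\begin{proof}
Choose $h$ so large that (H) holds, every $K\in\mc{K}$ has at most $h$ vertices, and the following is true. For each $K\in\mc{K}$ and $0\le s\le l-1$, some graph $H(K,s)\notin\mc{F}$ can be partitioned into a copy of $K$, $s$ stable sets of size $h$ and $l-1-s$ cliques of size $h$. Then choose, in this order,
\begin{itemize}
\item $0<\eta<1/(4l)$ such that a binomial random variable with $\lfloor n/(5lh)\rfloor$ trials and success probability at least $2^{-h^2}$ is less than $\eta n$ with probability at most $2^{-5\eta n}$, which is possible by Chernoff's bound;
\item $\delta>0$ such that $[n]$ has at most $2^{\eta n/h}$ subsets of size at most $\delta n$;
\item $b$ and $\mu\le\eta/h$ satisfying Lemma~\ref{l:clones};
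\item an integer $r$ with $\eta r\ge b+l$.
\end{itemize}

By Lemma~\ref{l:rich} we need only consider graphs $G$ with an $(h,\mu)$-rich partition $(S_1,\ldots,S_l)$. Let $U$ be given by Lemma~\ref{l:clones}. Partition $V(G)$ into $X_1,\ldots,X_l$ so that the inequality of that lemma holds with index $i$ for each $v\in X_i$. Suppose that no $G[X_i]$ contains $r$ disjoint copies of any one graph in $\mc{K}$. Then deleting maximal collections of disjoint copies gives the conclusion with $c=l|\mc{K}|rh$.

It remains to count the graphs in which, say, $X_1$ contains disjoint copies $Z_1,\ldots,Z_r$ of some $K\in\mc{K}$. Let $k=|V(K)|$ and $Z^*=\bigcup Z_j$. First specify
\begin{itemize}
\item $K$, the embeddings of $K$ onto the sets $Z_j$, and the graph $G[Z^*]$;
\item the graph $G\setminus Z^*$;
\item the partition $(S_1,\ldots,S_l)$ and the list of sets $N(u)\cap S_1$ for $u\in U$.
\end{itemize}
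There are at most $n^{O(1)}|\mc{F}^{n-rk}|\,l^n2^{bn}$ choices. For each $i\ge2$, Ramsey's theorem gives a collection $\mc{A}_i$ of $\lfloor n/(5lh)\rfloor$ disjoint ordered homogeneous $h$-sets of one kind in $S_i\setminus Z^*$. Fix these collections as a function of the data already specified. Let $H=H(K,s)$, where $s$ is the number of collections which consist of stable sets. Match the homogeneous classes of $H$ with $\mc{A}_2,\ldots,\mc{A}_l$ according to kind, and order each class.

Fix $j$. For some $i\ge2$, fewer than $\eta n$ members of $\mc{A}_i$ are joined to $Z_j$ as the matching class of $H$ is joined to $K$. Otherwise richness, applied with an arbitrary collection in $S_1$, would give a copy of $H$ in $G$. By the choice of $\eta$, the edges between $Z_j$ and $V(G)\setminus(S_1\cup Z^*)$ can therefore be chosen in at most $l\,2^{k(\theta+\mu)n-5\eta n}$ ways. The edges between $Z_j$ and $S_1\setminus Z^*$ can be chosen in at most $(b2^{\eta n/h})^k$ ways, as $Z_j\subseteq X_1$. The product of these bounds is $O(2^{(\theta k-3\eta)n})$.

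Multiplying over $j$, we obtain at most
$$n^{O(1)}l^n2^{bn}2^{(\theta rk-3\eta r)n}|\mc{F}^{n-rk}|\le2^{(\theta rk-2)n}|\mc{F}^{n-rk}|$$
graphs for each $K$. Since $1\le rk\le c$, the lemma follows.
\end{proof}

\section{Typical structure via templates: Proof of Theorem~\ref{t:structure}}\label{s:structure}

\subsection{Counting layouts}

A \emph{layout on $[n]$} is a graph with vertex set $[n]$ together with a layout of it. Its \emph{vector} $m$ records the number $m_B$ of cells of each type $B$. Let $|B|$ be the order of $B$, and $\aut(B)$ its number of color-preserving automorphisms. The vector determines the part sizes, and hence the number $e(m)$ of cross pairs. For a fixed frame, the number of layouts on $[n]$ with vector $m$ is
\begin{equation}\label{e:L}
L(m)=\frac{n!\;2^{e(m)}}{\prod_Bm_B!\,\aut(B)^{m_B}}.
\end{equation}
For a finite non-empty set $\mf{T}$ of templates, let $M(n)=M_{\mf{T}}(n)$ be the largest value of $L(m)$ over the vectors of $\tau$-layouts on $[n]$ with $\tau\in\mf{T}$. Using one-vertex cells and nearly equal parts, we see that $M(n)\ge2^{\theta n^2/2-O(n)}$. On the other hand, by (\ref{e:cross}),
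\begin{equation}\label{e:unbalanced}
L(m)\le2^{\theta n^2/2-\Omega(n^2)}\quad\text{if some part has size less than }n/(2l).
\end{equation}

Let $\lambda=1/2-1/(8l)$. A layout on $[n]$ is \emph{regular} if $|N(u)\triangle N(v)|<\lambda n$ whenever $u,v$ have the same part and the same color, and $|N(u)\triangle N(v)|>\lambda n$ whenever $u,v$ are in different parts.

\begin{lem}\label{l:regular}
Let $\tau$ be a template whose core has size $z$. All but a $2^{-\Omega(n)}$ fraction of the $\tau$-layouts on $[n]$ are regular, and each graph has $O(n^z)$ regular $\tau$-layouts. Moreover, for every finite non-empty set $\mf{T}$ of templates,
\begin{equation}\label{e:M}
h(\mc{P}(\mf{T}),n)=\log M(n)+O(\log n),
\end{equation}
\begin{equation}\label{e:smooth}
h(\mc{P}(\mf{T}),n)\ge h(\mc{P}(\mf{T}),n-1)+\theta n-O(\log n).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{e:unbalanced}) we may assume that all parts have size at least $n/(2l)$. Fix everything except the cross edges, and choose these at random.

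If $u,v$ are in different parts, then each other vertex outside the core lies in $N(u)\triangle N(v)$ independently with probability $1/2$. If $u,v\in X_i$ have the same color, then their neighborhoods agree on the core and on $X_i$ outside their own cells. So $|N(u)\triangle N(v)|$ is within $O(1)$ of a binomial variable with mean at most $n/2-n/(4l)$. Chernoff's bound gives the first assertion.

Given the graph and $\psi$, the colors are determined. Regularity then determines which vertices of each color share a part, and there remain $O(1)$ ways to assign these classes to the parts. This proves the second assertion. Since there are only $n^{O(1)}$ vectors, (\ref{e:M}) follows.

Finally, take a vector attaining $M(n-1)$ and add a one-vertex cell to the smallest part. By (\ref{e:L}) this multiplies $L$ by at least $2^{\theta n-O(1)}$, which gives (\ref{e:smooth}).
\end{proof}

\subsection{Graphs with cellular parts}

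The next lemma is the main step. The idea is that the frequent types of a typical layout form a maximal set of types which can be used without restriction. Only boundedly many other cells occur, and these can be moved into the core.

\begin{lem}\label{l:main}
Let $\mc{F}$ be hereditary with $\chi_c(\mc{F})=l$, and let $c\ge1$ be an integer. Let $\mc{F}_*$ consist of the graphs $G\in\mc{F}$ with a set $Z$ of at most $c$ vertices such that $G\setminus Z\in\mc{P}(\mc{Q}_c,l)$. Then there is a finite non-empty set $\mf{T}$ of templates such that $\mc{P}(\mf{T})\subseteq\mc{F}$ and
$$|\mc{F}_*^n\setminus\mc{P}(\mf{T})|=o(|\mc{P}(\mf{T})^n|).$$
\end{lem}

\begin{proof}
We first show that every $G\in\mc{F}_*$ has a layout with a core of size at most $z_0=c+lc^2$ and cells of order at most $c$. Take $Z$ and the $l$ labeled $c$-cellular parts. For each part and each label used in it, add to $Z$ one component (after complementation) containing that label. Let the enlarged set be the core.

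Consider a remaining vertex $v$ of a part with function $f$. The neighborhood of $v$ in the core determines the value of $f$ on the label of $v$ and any label used in that part. By symmetry, the value of $f$ on the labels of two remaining vertices depends only on their colors. This defines $f_i$ on the pairs of colors which occur, and we extend it by zero.

Up to isomorphism there are finitely many frames with core size at most $z_0$. For each of them we consider only types of order at most $c$, and there are at most $N$ of these, for a constant $N$. A set $\mc{B}$ of types is \emph{valid} for a frame $\Phi$ if every graph having a $\Phi$-layout with all types in $\mc{B}$ lies in $\mc{F}$. Since $\mc{F}$ is hereditary, we have two facts.
\begin{description}
\item[(V1)] There is a constant $q$ such that, whenever $\mc{B}$ is invalid for $\Phi$, some graph outside $\mc{F}$ has a $\Phi$-layout consisting of exactly $q$ cells of each type in $\mc{B}$. Indeed, there are finitely many pairs $(\Phi,\mc{B})$, and adding cells to a graph outside $\mc{F}$ keeps it outside.
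\item[(V2)] If $\mc{B}$ is valid and $O$ is the one-vertex type formed by a vertex of some $A\in\mc{B}$, then $\mc{B}\cup\{O\}$ is valid. Indeed, each cell of type $O$ can be extended to a cell of type $A$.
\end{description}

Let $z_1=z_0+cqN$. Let $\mf{T}$ contain, up to isomorphism, all templates $\tau$ with core size at most $z_1$ and types of order at most $c$ such that $\mc{P}(\tau)\subseteq\mc{F}$. This set is finite, and it is non-empty because $\mc{F}$ contains some $\mc{H}(s,l-s)$. Write $M=M_{\mf{T}}(n)$.

Fix a frame $\Phi$ with core size at most $z_0$ and a vector $m$. Call $m$ \emph{negligible} if at most $2^{-\log^2n}M$ of the layouts on $[n]$ with vector $m$ have their graph in $\mc{F}\setminus\mc{P}(\mf{T})$. There are $n^{O(1)}$ pairs $(\Phi,m)$. So by (\ref{e:M}) it suffices to prove that, for large $n$, every $m$ is negligible. Suppose that $m$ is not.

By (\ref{e:unbalanced}) every part has size at least $n/(2l)$. Hence, for a constant $\xi>0$ and each $i$, there is a type $A_i$ of index $i$ with $m_{A_i}\ge\xi n$. Let $O_i$ be the one-vertex type formed by a vertex of $A_i$. For $t\le\xi n$ let $\mc{B}_t=\{B:m_B\ge t\}$.

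Let $m^t$ be obtained from $m$ by replacing each cell of a type $B\notin\mc{B}_t$ by $|B|$ cells of type $O_i$, where $i$ is the index of $B$. This preserves the part sizes and affects $O(t)$ vertices. By (\ref{e:L}) and (V2),
\begin{equation}\label{e:dissolve}
L(m)\le n^{O(t)}L(m^t),\qquad\text{and}\qquad L(m^t)\le M\ \text{ if $\mc{B}_t$ is valid.}
\end{equation}
Put $t_0=\lceil\log^2n\rceil$, $\mc{B}=\mc{B}_{t_0}$ and $\eps=1/(2c)$.

\medskip\noindent\emph{Step 1. The set $\mc{B}$ is valid.}

Otherwise, let $t$ be the largest integer in $[t_0,\xi n]$ for which $\mc{B}_t$ is invalid. Then $L(m)\le n^{O(t)}M$. This follows from (\ref{e:dissolve}) applied to $t+1$ if $t+1\le\xi n$, and from $L(m)\le n!\,2^{\theta n^2/2}$ otherwise.

Fix everything in the layout except the cross edges. In each part form $\lfloor t/q\rfloor$ disjoint groups, each made of $q$ cells of every type in $\mc{B}_t$ with that index. By (V1) there is a prescription whose realization by one group from each part gives, together with the core, a graph outside $\mc{F}$. By Lemma~\ref{l:random}, only a $2^{-\Omega(t^2)}$ fraction of the layouts have their graph in $\mc{F}$. Since $n^{O(t)}2^{-\Omega(t^2)}=2^{-\Omega(\log^4n)}$, the vector $m$ is negligible, a contradiction.

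\medskip
In particular, (\ref{e:dissolve}) now gives $L(m)\le2^{O(\log^3n)}M$.

\medskip\noindent\emph{Step 2. If $\mc{B}\cup\{B\}$ is valid, then $m_B>n^\eps$.}

Suppose that $m_B\le n^\eps$, and let $i$ be the index of $B$. Starting from $m^{t_0}$, repeat the following operation $\lfloor n^\eps\rfloor$ times: remove $|B|$ cells of type $A_i$ and add $|A_i|$ cells of type $B$. The part sizes do not change. Throughout, there are $\Omega(n)$ cells of type $A_i$ and $O(n^\eps)$ cells of type $B$. By (\ref{e:L}), each operation multiplies $L$ by
$$\Omega\bigl(n^{|B|-\eps|A_i|}\bigr)=\Omega(n^{1/2}),$$
which is at least $2$. The final vector is supported on $\mc{B}\cup\{B,O_1,\ldots,O_l\}$, which is valid by (V2). Thus $L(m)\le2^{O(\log^3n)-\lfloor n^\eps\rfloor}M$, a contradiction.

\medskip
It follows that $m_B>n^\eps$ for all $B\in\mc{B}$, and that $\mc{B}\cup\{B\}$ is invalid for all $B\notin\mc{B}$. By (V2), every $O_i$ belongs to $\mc{B}$.

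\medskip\noindent\emph{Step 3. If $B\notin\mc{B}$, then $m_B<q$.}

Suppose not, and fix everything in the layout except the cross edges. Select $q$ cells of type $B$. Select also $\lfloor n^\eps/q\rfloor$ disjoint groups, each made of $q$ cells of every type in $\mc{B}$, of all indices. Choose the cross edges at random.

By (V1), each group, together with the core and the selected cells of type $B$, induces a graph outside $\mc{F}$ with probability $\Omega(1)$. The selected cells of type $B$ lie in one part and so span no cross pairs. Hence these events are independent. The number of layouts whose graph is in $\mc{F}$ is therefore at most $2^{O(\log^3n)-\Omega(n^\eps)}M$, a contradiction.

\medskip\noindent\emph{Step 4. Enlarging the core.}

Let $R$ be the union of the cells with types outside $\mc{B}$. By Step 3, $|R|\le cqN$. Fix $\psi$, the colored cells, and the cross edges with both ends in $R$. These data define a template $\tau$ as follows.

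The core of $\tau$ is the graph induced by the old core and $R$. Its $i$th function is obtained by restricting colors to the old core and applying $f_i$. Its types of index $i$ are all those obtained from a type in $\mc{B}$ of index $i$ by enlarging the color $Y$ of each vertex. To $Y$ we add those $v\in R\cap X_i$ for which $f_i$ has value $1$ on $Y$ and the color of $v$, and an arbitrary subset of $R\setminus X_i$.

Every choice of the remaining cross edges gives a graph in $\mc{P}(\tau)$. So if $\mc{P}(\tau)\subseteq\mc{F}$, then all these graphs lie in $\mc{P}(\mf{T})$.

Otherwise choose $H\in\mc{P}(\tau)\setminus\mc{F}$. There are only finitely many possible templates $\tau$, so we may assume that $|V(H)|\le q'$ for a constant $q'$. Select $\lfloor n^\eps/q'\rfloor$ disjoint groups, each made of $q'$ cells of every type in $\mc{B}$. Choose the remaining cross edges at random. Each group, together with the new core, contains a copy of $H$ with probability $\Omega(1)$, and these events are independent.

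In either case at most a $2^{-\Omega(n^\eps)}$ fraction of the choices give a graph in $\mc{F}\setminus\mc{P}(\mf{T})$. As $L(m)\le2^{O(\log^3n)}M$, the vector $m$ is negligible. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Lemma~\ref{l:finite} we have $\red(\mc{F})=\Forb(\mc{K})$ for a finite set $\mc{K}$ of dangerous graphs. Choose $c$ satisfying Lemma~\ref{l:reduction} and so large that $\red(\mc{F})\subseteq\mc{Q}_c$. Let $\mf{T}$ be given by Lemma~\ref{l:main}, and put $p_n=|\mc{P}(\mf{T})^n|$. The two lemmas give
$$(1-o(1))|\mc{F}^n|\le(1+o(1))p_n+\sum_{j=1}^c2^{(\theta j-1)n}|\mc{F}^{n-j}|.$$
By (\ref{e:smooth}), $p_{n-j}\le2^{-\theta jn+O(\log n)}p_n$ for $j\le c$. Thus $\rho_n=|\mc{F}^n|/p_n$ satisfies
$$1\le\rho_n\le1+o(1)+2^{-n/2}\max_{1\le j\le c}\rho_{n-j}.$$
By induction $\rho_n$ is bounded, and then $\rho_n\to1$.
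\end{proof}

\section{Applications of Theorem~\ref{t:structure}}\label{s:applications}

\subsection{Flat templates}

A template is \emph{flat} if all of its types have one vertex. A flat template $\tau$ is given by a frame and non-empty sets $\mc{N}_1,\ldots,\mc{N}_l$ of colors allowed in the $l$ parts. If its core has size $z_\tau$, its \emph{weight} is
$$w(\tau)=2^{-(l-1)z_\tau}\prod_i|\mc{N}_i|.$$
Let $D(n)=l^nn^{-(l-1)/2}2^{\theta n^2/2}$. The next proof uses extension properties, in the manner familiar from zero-one laws (see~\cite{KPR87}), to count how many layouts a typical graph has.

\begin{lem}\label{l:flat}
Let $\mf{T}$ be a finite non-empty set of flat templates, with maximum weight $w$ and maximum core size $z$. There are an integer $0\le a\le z$ and positive reals $\kappa_0,\ldots,\kappa_{l-1}$ such that
$$|\mc{P}(\mf{T})^n|=(\kappa_{n\bmod l}+o(1))\,n^aw^{n/l}D(n).$$
\end{lem}

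\begin{proof}
The number of $\tau$-layouts on $[n]$ is
$$W_\tau(n)=\sum_{n_1+\cdots+n_l=n-z_\tau}\frac{n!}{\prod_in_i!}\;2^{\sum_{i<j}n_in_j}\prod_i|\mc{N}_i|^{n_i}.$$
Write $n_i=n/l+x_i$, so that $\sum x_i=-z_\tau$. Then
$$\sum_{i<j}n_in_j=\frac{\theta n^2}2-\theta z_\tau n+\frac{z_\tau^2}2-\frac12\sum_ix_i^2.$$
By Stirling's formula, $n!/\prod n_i!$ is $O(n^{z_\tau}l^nn^{-(l-1)/2})$ uniformly in $x$. For fixed $x$ it is asymptotic to a positive constant times this quantity. The sum $\sum_x\prod_i|\mc{N}_i|^{x_i}2^{-x_i^2/2}$ converges, and its range depends only on $n\bmod l$. By dominated convergence,
\begin{equation}\label{e:W}
W_\tau(n)=(\alpha_{\tau,\,n\bmod l}+o(1))\,n^{z_\tau}w(\tau)^{n/l}D(n)
\end{equation}
with positive constants $\alpha_{\tau,j}$. The same estimates show that only a $2^{-\Omega(n)}$ fraction of the layouts have $\max|x_i|>\sqrt n$.

Let $r=2z+2$. Call a $\tau$-layout with core $Z$ \emph{generic} if it is regular and has the following property. Let $Y\supseteq Z$ have at most $r$ vertices, let $i\in[l]$, and put $Y_i=Y\setminus(Z\cup X_i)$. Then for each color in $\mc{N}_i$ and each subset of $Y_i$, the number of vertices of $X_i\setminus Y$ with that color and that neighborhood in $Y_i$ is within $n^{2/3}$ of
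$$\frac n{l\,|\mc{N}_i|\,2^{|Y_i|}}.$$
Once $\psi$ and the parts are fixed, the colors and cross edges of a uniformly random $\tau$-layout are independent and uniform. By Chernoff's bound and Lemma~\ref{l:regular}, all but a $2^{-\Omega(n^{1/3})}$ fraction of the $\tau$-layouts are generic.

Two layouts of the same graph, for possibly different templates in $\mf{T}$, are \emph{aligned} if their parts coincide outside the union $Y$ of the two cores, up to a permutation of the indices. We claim that any two generic layouts of a graph are aligned. Otherwise we may assume that some $u,v\notin Y$ are in different parts of the first layout and in the same part of the second. Since the first layout is generic, the part of $v$ in it contains a vertex $v'\notin Y$ with the same neighbors in $Y$ as $v$ and the opposite adjacency to $u$. By regularity of the first layout, $|N(v)\triangle N(v')|<\lambda n$. So $v$ and $v'$ share a part in the second layout too. They also have the same color there. As the templates are flat, they have the same adjacency to $u$, a contradiction.

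Next we count the layouts aligned with a given generic $\tau$-layout. The \emph{configuration} of a tuple of vertices records the equalities and adjacencies among its entries and the core vertices, and the parts and colors of its entries. Genericity has two consequences for tuples of length at most $z$. First, the number of tuples with a given configuration is either zero or $(\beta+o(1))n^d$. Here $d$ is the number of distinct entries outside the core, and $\beta>0$; which alternative holds, and the value of $\beta$, depend only on $\tau$ and the configuration. Second, the configurations obtained by appending two vertices to a tuple depend only on $\tau$ and the configuration of the tuple.

An aligned layout is specified by a template $\tau'\in\mf{T}$, a permutation of $[l]$, the tuple $\psi'$ forming its core, and the parts assigned to the old core vertices outside the new core. Whether these data give a $\tau'$-layout is decided by conditions on $\psi'$ and at most two further vertices. So the answer depends on $\psi'$ only through its configuration. Summing over the finitely many possibilities, the number of layouts aligned with the given one is $(\beta_\tau+o(1))n^{d_\tau}$. Here $\beta_\tau>0$ and the integer $d_\tau\ge0$ depend only on $\tau$ and $\mf{T}$.

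By Lemma~\ref{l:regular}, the total number of layouts is at most $n^{O(1)}|\mc{P}(\mf{T})^n|$, and each graph has at most $n^{O(1)}$ generic layouts. Hence the graphs which have a non-generic layout carry only $n^{-\omega(1)}|\mc{P}(\mf{T})^n|$ layouts in total. On every other graph all layouts are generic and mutually aligned. Weighting each layout by the reciprocal of the number of layouts of its graph gives
\begin{equation}\label{e:sum}
|\mc{P}(\mf{T})^n|=(1+o(1))\sum_{\tau\in\mf{T}}\frac{W_\tau(n)}{\beta_\tau n^{d_\tau}}.
\end{equation}
With (\ref{e:W}), this proves the formula for $a=\max\{z_\tau-d_\tau:w(\tau)=w\}\le z$. Finally $a\ge0$, because $|\mc{P}(\mf{T})^n|=\Omega(W_\tau(n)/n^{z_\tau})$ for every $\tau\in\mf{T}$ by Lemma~\ref{l:regular}.
\end{proof}

\subsection{The possible speeds}

\begin{proof}[Proof of Theorem~\ref{t:speed}]
The three cases are clearly exclusive. We saw after Theorem~\ref{t:structure} that (iii) holds if $\red(\mc{F})$ is not cellular. So we may take $\mf{T}$ from that theorem, and $|\mc{F}^n|=(1+o(1))|\mc{P}(\mf{T})^n|$.

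Suppose that all templates in $\mf{T}$ are flat. The family $\mc{H}(l)$ is given by the flat template with empty core and all $f_i=0$, which has weight $1$. Applying Lemma~\ref{l:flat} to this template and to $\mf{T}$ gives (i), with $\gamma^l$ equal to the maximum weight in $\mf{T}$.

Now let $\tau$ be any template, and let $k_i$ be the largest order of its types of index $i$. Put
$$\sigma(\tau)=\frac1l\sum_{i=1}^l\Bigl(1-\frac1{k_i}\Bigr).$$
We have $j!=n^j2^{O(n)}$ uniformly for $0\le j\le n$. Thus (\ref{e:L}) gives
$$\log L(m)=e(m)+\Bigl(n-\sum_Bm_B\Bigr)\log n+O(n).$$
If the parts have sizes $n_i=n/l+x_i$, then $\sum m_B\ge\sum n_i/k_i$, and so
$$\log L(m)\le\frac{\theta n^2}2+\sigma(\tau)n\log n+\sum_i\Bigl(|x_i|\log n-\frac{x_i^2}2\Bigr)+O(n).$$
The sum over $i$ is at most $O(\log^2n)$. The bound is attained up to $O(n)$ by nearly equal parts, each filled with largest cells and $O(1)$ one-vertex cells. By (\ref{e:M}),
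$$\Delta(\mc{F},n)=\sigma n\log n+O(n),\qquad\sigma=\max_{\tau\in\mf{T}}\sigma(\tau).$$
If some template in $\mf{T}$ is not flat, then $\sigma>0$. If a maximizing template has exactly one $k_i\ge2$, we obtain (ii). Otherwise $\sigma\ge1/l$, and we obtain (iii).

For the last assertion, consider the graphs which can be partitioned into $l-1$ stable sets and a graph with components of order at most $k$. This hereditary family is given by a template with $\sigma(\tau)=(1-1/k)/l$, so it has coloring number $l$ and satisfies (ii).

Replace the last part by a disjoint union of cliques. For $m\le n$ we have $B_m\le(n/\log n)^m2^{O(n)}$. So by (\ref{e:cross}) the speed of the new family is at most
$$2^{\theta n^2/2+O(n)}\max_x\,2^{-x^2/2}(n/\log n)^{n/l+x}=2^{\theta n^2/2+O(n)}(n/\log n)^{n/l}.$$
By (\ref{e:red}), equality holds in (iii).
\end{proof}

We record two further consequences. The second is an analogue of the zero-one law of Kolaitis, Pr\"omel and Rothschild~\cite{KPR87} for $K_{l+1}$-free graphs.

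\begin{cor}
A hereditary family $\mc{F}$ with $\chi_c(\mc{F})=l\ge2$ satisfies Theorem~\ref{t:speed}(i) if and only if $h(\red(\mc{F}),n)=O(n)$. In this case, for every first-order sentence $\varphi$, the proportion of graphs in $\mc{F}^n$ satisfying $\varphi$ converges along each residue class modulo $l$.
\end{cor}

\begin{proof}
If (i) holds, then $h(\red(\mc{F}),n)=O(n)$ by (\ref{e:red}). Conversely, this bound makes $\red(\mc{F})$ cellular by Theorem~\ref{t:Bell}. Suppose that a template in $\mf{T}$ has a type of index $i$ and order $k\ge2$. The family $\mc{T}_i$ from the proof of Corollary~\ref{c:witness} is contained in $\red(\mc{F})$. A graph and its coloring determine the cells, so $|\mc{T}_i^n|\ge n^{(1-1/k)n}2^{-O(n)}$ when $k$ divides $n$. This is impossible. Hence all templates in $\mf{T}$ are flat, and (i) holds.

Now increase $r$ in the proof of Lemma~\ref{l:flat} by the quantifier rank of $\varphi$. In the Ehrenfeucht--Fra\"iss\'e game on two large generic $\tau$-layouts, the second player can keep the configurations of the two chosen tuples equal. So $\varphi$ holds for all such layouts or for none. Up to $o(|\mc{F}^n|)$, the graphs satisfying $\varphi$ are therefore counted by a fixed subset of the terms in (\ref{e:sum}). Apply (\ref{e:W}).
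\end{proof}

\subsection{The possible bases}

\begin{proof}[Proof of Theorem~\ref{t:bases}]
Let $\tau$ be a flat template with core vertex set $Z$ and color sets $\mc{N}_1,\ldots,\mc{N}_l$, and let $Y\subseteq Z$. We define a flat template $\tau_Y$ with core $Y$. Its colors of index $i$ are the traces on $Y$ of the members of $\mc{N}_i$. We choose one member of $\mc{N}_i$ for each trace, and evaluate $f_i$ on these representatives. Every graph in $\mc{P}(\tau_Y)$ is an induced subgraph of a graph in $\mc{P}(\tau)$, and the weight of $\tau_Y$ is the number $w(Y)$ from (\ref{e:w}).

Let $\mc{F}$ satisfy Theorem~\ref{t:speed}(i). By the proof of that theorem, $\gamma^l=w(\tau)$ for a flat template $\tau$ with $\mc{P}(\tau)\subseteq\mc{F}$. Then $\mc{P}(\tau_Y)\subseteq\mc{F}$ for all $Y$, so $w(Y)\le\gamma^l=w(Z)$ by Lemma~\ref{l:flat}. Thus $\gamma\in\Gamma_l$.

Conversely, given $Z,\mc{N}_1,\ldots,\mc{N}_l$, let $\tau$ have an edgeless core on $Z$, these color sets, and all $f_i=0$. The family $\bigcup_{Y\subseteq Z}\mc{P}(\tau_Y)$ is hereditary. By Lemma~\ref{l:flat} it has coloring number $l$ and base $\max_Yw(Y)^{1/l}$.

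To prove finiteness, let $\gamma\in\Gamma_l$. Restricting to a minimal set attaining the maximum, we may assume that $w(Y)<w(Z)=\gamma^l$ for every proper subset $Y$ of $Z$. It suffices to show that
\begin{equation}\label{e:Z}
|Z|\le l4^{l-1}\gamma^l.
\end{equation}

For $x\in Z$ put $\rho_i(x)=|\mc{N}_i|/\tr(\mc{N}_i,Z\setminus\{x\})$, so that $1\le\rho_i(x)\le2$. Exactly $(1-1/\rho_i(x))|\mc{N}_i|$ pairs of members of $\mc{N}_i$ differ only in $x$. The inequality $w(Z\setminus\{x\})<w(Z)$ says that
$$\prod_i\rho_i(x)>2^{l-1}.$$
Therefore $\rho_i(x)>1$ for every $i$, and $\rho_i(x)\le\sqrt2$ for at most one $i$. After renumbering, there is $Y_1\subseteq Z$ with $|Y_1|\ge|Z|/l$ such that $\rho_j(x)>\sqrt2$ for all $x\in Y_1$ and $j\ge2$.

Let $Y\subseteq Y_1$ and $j\ge2$. At least $|Y||\mc{N}_j|/4$ pairs of members of $\mc{N}_j$ differ in just one element, with that element in $Y$. Group the members of $\mc{N}_j$ by their trace on $Z\setminus Y$. Each such pair lies in one group. By averaging and Lemma~\ref{l:HLW}, some group shatters a set of size at least $|Y|/4$, and this set is contained in $Y$.

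Applying this for $j=2,\ldots,l$ in turn gives a set $Y$ with $|Y|\ge|Z|/(l4^{l-1})$ which is shattered by all of $\mc{N}_2,\ldots,\mc{N}_l$. Thus $w(Y)=\tr(\mc{N}_1,Y)$. For each $x\in Y$, two traces of $\mc{N}_1$ on $Y$ differ only in $x$, since $\rho_1(x)>1$. Choose one such pair for each $x$. These pairs form a forest, because a cycle in the cube uses each direction an even number of times. Hence $\gamma^l\ge w(Y)\ge|Y|+1$, which proves (\ref{e:Z}).

Finally, keep the minimal system above. If $Z=\emptyset$ then $\gamma=1$. For each $x\in Z$ we have $w(\{x\})=2$, since all $\rho_i(x)>1$. So $\gamma^l=2$ if $|Z|=1$, and $\gamma^l>2$ if $|Z|\ge2$. In the last case each $\mc{N}_i$ has at least three traces on any two elements of $Z$, by the forest argument. For $l=2$ this gives $\gamma^2\ge9/4$. The value $2^{1/l}$ is attained by $\mc{N}_i=\{\emptyset,\{x\}\}$ for all $i$. For $l=2$ the value $3/2$ is attained by $\mc{N}_1=\mc{N}_2=\{\emptyset,\{x\},\{y\}\}$, which is the example from the introduction.
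\end{proof}

\subsection{An example at the threshold}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\mc{F}$ consist of the graphs with a vertex partition $(X_1,X_2)$ and subsets $C_i\subseteq X_i$ such that
\begin{itemize}
\item the sets $C_1\cup C_2$, $X_1\setminus C_1$ and $X_2\setminus C_2$ are stable, and
\item each vertex of $X_i\setminus C_i$ has at most one neighbor in $C_i$.
\end{itemize}
Thus each $X_i$ induces a star forest, and no two centers are adjacent. The family is hereditary.

Fix a balanced partition and sets $C_i$ of size $\lfloor\sqrt n\rfloor$. The other vertices can be attached to centers in $n^{n/2}2^{-O(n)}$ ways, and at least $n^2/4-O(n)$ cross pairs are free. So $|\mc{F}^n|\ge2^{n^2/4-O(n)}n^{n/2}$.

For an upper bound, fix the sets $X_i$ and $C_i$ in one of $4^n$ ways. Let $|X_1|=n/2+x$ and $y=|C_1||C_2|$. As $(|C_1|+1)(|C_2|+1)\le n+1+y$, the number of graphs is at most
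$$(n+1)^{|x|}(n+1+y)^{n/2}\,2^{n^2/4-x^2-y}\le2^{n^2/4+O(n)}n^{n/2}.$$
Here we used $(1+y/(n+1))^{n/2}\le e^{y/2}\le2^y$. Hence $\chi_c(\mc{F})=2$ and $\Delta(\mc{F},n)=\frac n2\log n+O(n)$.

Now let $\mc{T}_1,\mc{T}_2$ be infinite hereditary families with $\mc{P}(\mc{T}_1,\mc{T}_2)\subseteq\mc{F}$. Graphs in $\mc{F}$ are $4$-colorable, so both families contain all edgeless graphs. For $K\in\mc{T}_i$, the join of $K$ with three pairwise non-adjacent vertices lies in $\mc{F}$. One side of its partition contains two of these three vertices. A star forest has no $4$-cycle, so this side contains at most one vertex of $K$. Thus $K$ becomes a star forest after deleting at most one vertex.

Suppose that both families contain graphs with two disjoint edges. Choose such graphs $K\in\mc{T}_1$ and $K'\in\mc{T}_2$ on four vertices each, and consider a partition of their join as above. No side has two vertices of $K$ and two of $K'$. So one side contains three vertices of $K$, and the other contains three of $K'$. Each of these triples spans an edge, and hence contains a center. The two centers are adjacent, a contradiction.

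It follows that after deleting at most $c+3$ vertices, a $c$-witnessed graph can be partitioned into a star forest and a stable set. There are at most $2^mB_m$ star forests on $m$ vertices. The number of $c$-witnessed graphs on $[n]$ is therefore at most
$$2^{O(n)}\max_x\,2^{n^2/4-x^2}(n/\log n)^{n/2+x}=2^{n^2/4+O(n)}(n/\log n)^{n/2},$$
which is $o(|\mc{F}^n|)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale92} V.~E. Alekseev, Range of values of entropy of hereditary classes of graphs, \emph{Diskret. Mat.} 4 (1992), 148--157.

\bibitem{ABBM11} N.~Alon, J.~Balogh, B.~Bollob\'as and R.~Morris, The structure of almost all graphs in a hereditary property, \emph{J. Combin. Theory Ser. B} 101 (2011), 85--110.

\bibitem{AB20} A.~Atminas and R.~Brignall, Well-quasi-ordering and finite distinguishing number, arXiv:1512.05993.

\bibitem{ACFL16} A.~Atminas, A.~Collins, J.~Foniok and V.~V. Lozin, Deciding the Bell number for hereditary graph properties, \emph{SIAM J. Discrete Math.} 30 (2016), 1015--1031.

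\bibitem{BBS09} J.~Balogh, B.~Bollob\'as and M.~Simonovits, The typical structure of graphs without given excluded subgraphs, \emph{Random Structures Algorithms} 34 (2009), 305--318.

\bibitem{BBW00} J.~Balogh, B.~Bollob\'as and D.~Weinreich, The speed of hereditary properties of graphs, \emph{J. Combin. Theory Ser. B} 79 (2000), 131--156.

\bibitem{BBW01} J.~Balogh, B.~Bollob\'as and D.~Weinreich, The penultimate rate of growth for graph properties, \emph{European J. Combin.} 22 (2001), 277--289.

\bibitem{BBW05} J.~Balogh, B.~Bollob\'as and D.~Weinreich, A jump to the Bell number for hereditary graph properties, \emph{J. Combin. Theory Ser. B} 95 (2005), 29--48.

\bibitem{BB11} J.~Balogh and J.~Butterfield, Excluding induced subgraphs: critical graphs, \emph{Random Structures Algorithms} 38 (2011), 100--120.

\bibitem{BT97} B.~Bollob\'as and A.~Thomason, Hereditary and monotone properties of graphs, in \emph{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 70--78.

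\bibitem{HLW94} D.~Haussler, N.~Littlestone and M.~K. Warmuth, Predicting $\{0,1\}$-functions on randomly drawn points, \emph{Inform. and Comput.} 115 (1994), 248--292.

\bibitem{KPR87} Ph.~G. Kolaitis, H.~J. Pr\"omel and B.~L. Rothschild, $K_{l+1}$-free graphs: asymptotic structure and a 0-1 law, \emph{Trans. Amer. Math. Soc.} 303 (1987), 637--671.

\bibitem{NY1} S.~Norin and Y.~Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, \emph{Random Structures Algorithms} 66 (2025), e21271.

\bibitem{NY2} S.~Norin and Y.~Yuditsky, Typical structure of hereditary graph families. II. Exotic examples, arXiv:2007.00688.

\bibitem{Reed25} B.~Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.

\bibitem{SZ94} E.~R. Scheinerman and J.~Zito, On the size of hereditary classes of graphs, \emph{J. Combin. Theory Ser. B} 61 (1994), 16--39.

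\end{thebibliography}

\end{document}
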